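\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{Example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Rc}{\check R}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inc}{in}

\title{Nested Bethe Ansatz for the Periplectic Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Bethe vectors for the spin chain defined by Nazarov's $R$-matrix of the periplectic Lie superalgebra $\p(N)$, and find the Bethe ansatz equations and the eigenvalues of the transfer matrix. For generic inhomogeneities and twist, admissible solutions of the equations are in bijection with the eigenlines. For all values of the parameters, the homogeneous chain included, every eigenvalue has the Bethe ansatz form.
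\end{abstract}

\section*{Introduction}

In this paper we diagonalize the transfer matrix of the spin chain associated with the periplectic Lie superalgebra $\p(N)$, $N\geqslant2$. The chain is built from the $R$-matrix
\[
R(u,v)=1+\frac{P}{u-v}+\frac{Q}{u+v}
\]
acting in $\C^{N|N}\ot\C^{N|N}$, where $P$ is the graded flip and $Q$ is a nilpotent operator of rank one. We give a combinatorial formula for the Bethe vectors, prove that they are eigenvectors, and prove that they are complete for generic parameters. The homogeneous chain has the Hamiltonian with density $P+cQ$, where $c\ne0$ is arbitrary.

The nested Bethe ansatz is well developed for the other classical series that have a Cartan matrix. See \cite{KR,BR} for $\gl_N$ and $\gl(M|N)$, \cite{R,DK,GR,LPR} for orthogonal and symplectic algebras, and \cite{MR} for orthosymplectic superalgebras. In these cases the Bethe ansatz equations can be read off the Cartan matrix. For quantum affine algebras, Frenkel and Hernandez \cite{FH} proved that the eigenvalues have the expected form.

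The periplectic series lies outside this theory. Its $R$-matrix was found by Nazarov \cite{N1} in 1992, and the corresponding Yangian was studied recently in \cite{N2}. The superalgebra $\p(N)$ has neither a Cartan matrix nor a nondegenerate invariant form, and $R(u,v)$ is not a function of $u-v$. To our knowledge, neither the Bethe vectors nor the Bethe ansatz equations of this chain have been known. The equations that we obtain are those of $\gl(N|N)$, folded by a reflection that acts both on the Dynkin diagram and on the spectral parameter.

Our proofs use several known ideas. The reduction to a $\gl_N$ chain with two extra sites for each root of the last level is modelled on the orthogonal and symplectic cases \cite{R,DK,GR}. For the $\gl_N$ chain we need the explicit formulae of Tarasov and Varchenko \cite{TV2}. Lemma~\ref{res} is a variant of the factorizing twist of \cite{MS} and of the duality of opposite stable envelopes \cite{MO}. Obtaining eigenvectors from an exchange relation and a cyclic relation goes back to Yang \cite{Y}. Completeness is proved by degenerating the twist, as in \cite{TV1}, and by passing to spaces of quasi-exponentials, as in \cite{MV,MTV}.

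Sections~\ref{s:not} and~\ref{s:wf} contain the definitions of the chain and of the weight functions. The results are stated in Section~\ref{s:res} and proved in Sections~\ref{s:eig}--\ref{s:ex}.

\section{Basic notation}\label{s:not}

Fix $N\geqslant2$. Let $V=V_+\oplus V_-$ be the superspace with an even basis $e_1,\dots,e_N$ of $V_+$ and an odd basis $f_1,\dots,f_N$ of $V_-$. Superscripts in parentheses show the tensor factors in which an operator acts, with the usual sign rule. An even operator acting in two adjacent factors produces no signs.

Define a bilinear form on $V$ by $\langle e_i,f_j\rangle=\langle f_j,e_i\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0$. Let $\iota$ be the antiautomorphism of the superalgebra $\operatorname{End}(V)$ such that $\langle Xv,v'\rangle=(-1)^{|X||v|}\langle v,\iota(X)v'\rangle$. Since the form is odd, $\str\iota(X)=-\str X$. The \emph{periplectic Lie superalgebra} is $\p(N)=\{X\mid\iota(X)=-X\}$.

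The operators
\[
P(v\ot v')=(-1)^{|v||v'|}v'\ot v,\qquad
Q(v\ot v')=\langle v,v'\rangle\sum_{i=1}^N(f_i\ot e_i-e_i\ot f_i)
\]
commute with $\p(N)$. We have $QP=Q=-PQ$, $Q^2=0$, and $(\iota\ot\mathrm{id})P=Q$. Hence the $R$-matrix $R(u,v)=1+P/(u-v)+Q/(u+v)$ satisfies
\begin{equation}\label{inv}
R(u,v)R^{(21)}(v,u)=1-(u-v)^{-2},\qquad
(\iota\ot\mathrm{id})R(u,v)=R^{(21)}(v,-u).
\end{equation}
Up to sign conventions it is the $R$-matrix of \cite{N1,N2}, and it solves the Yang--Baxter equation
\begin{equation}\label{YB}
R^{(12)}(u,v)R^{(13)}(u,w)R^{(23)}(v,w)=R^{(23)}(v,w)R^{(13)}(u,w)R^{(12)}(u,v).
\end{equation}
In our conventions this can be checked from \eqref{inv}: both sides have the same residues at $u=\pm v,\pm w$ and the same limit at $u=\infty$. Set
\begin{equation}\label{Rc}
\Rc(u,v)=\frac{u-v}{u-v+1}\,PR(u,v)=\frac1{u-v+1}\Bigl(1+(u-v)P-\frac{u-v}{u+v}\,Q\Bigr).
\end{equation}
Then $\Rc(v,u)\Rc(u,v)=1$, and $\Rc$ obeys the braid relations.

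Take \emph{inhomogeneities} $z=(z_1,\dots,z_n)\in\C^n$ and a \emph{twist} $\kappa=(\kappa_1,\dots,\kappa_N)\in(\C^\times)^N$. Define $g\in\operatorname{End}(V)$ by $ge_i=\kappa_ie_i$, $gf_i=\kappa_i^{-1}f_i$, and put
\[
q_a=\kappa_a/\kappa_{a+1},\quad a=1,\dots,N-1,\qquad q_N=\kappa_N^2 .
\]
The \emph{transfer matrix} is the operator
\[
T(u)=\str^{(0)}\bigl(g^{(0)}R^{(0n)}(u,z_n)\cdots R^{(01)}(u,z_1)\bigr)
\]
on $V^{\ot n}$. By \eqref{YB} and $[g\ot g,R(u,v)]=0$, the operators $T(u)$ commute with each other. An \emph{eigenvalue} of $T(u)$ will always mean a rational function of $u$ attained on a common eigenvector. Equation \eqref{YB} also shows that $\Rc^{(j,j+1)}(z_j,z_{j+1})$ intertwines $T(u)$ with the transfer matrix in which $z_j$ and $z_{j+1}$ are exchanged. We will use the twisted shift
\[
U(v_1\ot\dots\ot v_n)=(-1)^{|v_n|(|v_1|+\dots+|v_{n-1}|)}\,gv_n\ot v_1\ot\dots\ot v_{n-1}.
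\]

Give $e_i$ and $f_i$ the weights $\varepsilon_i$ and $-\varepsilon_i$. For $m=(m_1,\dots,m_N)\in\Z_{\geqslant0}^N$, let $V^{\ot n}[m]$ be the subspace of weight
\[
n\varepsilon_1-\sum_{a=1}^{N-1}m_a(\varepsilon_a-\varepsilon_{a+1})-2m_N\varepsilon_N .
\]
The space $V^{\ot n}$ is the direct sum of these subspaces, and $T(u)$ preserves each of them.

\section{Weight functions}\label{s:wf}

Fix $m$. Consider variables $t^a_i$, $a=1,\dots,N-1$, $i=1,\dots,m_a$, and $s_1,\dots,s_{m_N}$, called \emph{roots}. Write
\[
u^*=-u-N,
\]
and form the indexed families
\[
X_0=\{z_1,\dots,z_n\},\qquad X_a=\{t^a_1,\dots,t^a_{m_a}\},\qquad X_N=\{s_1,s_1^*,\dots,s_{m_N},s_{m_N}^*\}.
\]
Members of $X_a$ are said to have \emph{level} $a$. For disjoint subfamilies $b,c$ of $X_0\sqcup\dots\sqcup X_N$, with parts $b^a,c^a$ of level $a$, set
\[
F(b,c)=\prod_{a=0}^{N-1}\ \prod_{x\in b^{a+1},\,x'\in c^a}\frac{x-x'+1}{x-x'}\ \
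\prod_{a=1}^{N-1}\ \prod_{x\in b^a,\,x'\in c^a}\frac{x-x'-1}{x-x'} .
\]

We first recall the $\gl_N$ case. Let $W=\C^N$ have the basis $e_1,\dots,e_N$, and let $W^*$ have the dual basis $e_1^*,\dots,e_N^*$. Denote by $W(x)$ and $W^*(x)$ the evaluation modules over the Yangian $Y(\gl_N)$, in the conventions of \cite{TV2}. Their highest weight vectors are $e_1$ and $e_N^*$. The intertwiners $\rho$ that transpose two such modules and preserve the product of highest weight vectors are
\begin{equation}\label{rho}
\begin{aligned}
\rho(v\ot v')&=\frac{v\ot v'+(x-x')\,v'\ot v}{x-x'+1}
&&\text{on }W(x)\ot W(x'),\ W^*(x)\ot W^*(x'),\\
\rho(e_a\ot e_b^*)&=e_b^*\ot e_a-\frac{\delta_{ab}}{x-x'}\sum_i e_i^*\ot e_i
&&\text{on }W(x)\ot W^*(x'),\\
\rho(e_b^*\ot e_a)&=e_a\ot e_b^*+\frac{\delta_{ab}}{x-x'-N}\sum_i e_i\ot e_i^*
&&\text{on }W^*(x')\ot W(x).
\end{aligned}
\end{equation}
They obey the inversion and braid relations. So they define an intertwiner $\rho\colon M\to M'$ for any tensor product $M$ of such modules and any reordering $M'$ of its factors.

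Let $M=M_1\ot\dots\ot M_k$, where each factor is $W(x)$ with $x\in X_0$ or $W^*(x)$ with $x\in X_N$. The $\gl_N$ weight function $\B_M(t)\in M$ is obtained by applying a universal Yangian-valued series in $t$ to the product of highest weight vectors \cite[Section~2]{TV2}. Therefore
\begin{equation}\label{rhoB}
\rho\,\B_M(t)=\B_{M'}(t).
\end{equation}
By \cite[Theorem~3.1 and Corollary~3.6]{TV2},
\begin{equation}\label{B}
\B_M(t)=\sum\ \prod_{i<j}F(b_i,b_j)\ \omega(b_1)\ot\dots\ot\omega(b_k).
\end{equation}
The sum is over all ways to distribute the variables $t$ among the factors, and $b_i$ consists of the parameter of $M_i$ and the variables given to $M_i$. Writing $x^a$ for an element of level $a$,
\[
\omega(\{x^0,\dots,x^{i-1}\})=e_i\prod_{a=1}^{i-1}\frac1{x^a-x^{a-1}},\qquad
\omega(\{x^i,\dots,x^N\})=e_i^*\prod_{a=i+1}^{N}\frac1{x^a-x^{a-1}},
\]
and $\omega(b)=0$ for all other $b$.

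We now pass to $\p(N)$. Define a map $\pi_{z,s}\colon W(z)\ot W^*(s^*)\ot W^*(s)\to V_-$,
\begin{equation}\label{pi}
\pi_{z,s}(e_a\ot e_b^*\ot e_c^*)=\frac1{s-z}\Bigl(\delta_{ac}f_b+\frac{s-z+1}{s^*-z}\,\delta_{ab}f_c\Bigr).
\end{equation}
Call a subfamily $b$ a \emph{block} if it contains exactly one element $z_j$ of $X_0$, and its part of level $N$ is empty or is one pair $\{s_k,s_k^*\}$. Let $t_b$ be the variables $t$ that belong to $b$. In the two cases set, respectively,
\[
\psi(b)=\B_{W(z_j)}(t_b)\in W=V_+,\qquad
\psi(b)=\pi_{z_j,s_k}\B_{W(z_j)\ot W^*(s_k^*)\ot W^*(s_k)}(t_b)\in V_- .
\]
The vector $\psi(b)$ lies in $V[m']$, where $m'$ counts the roots in $b$.

The \emph{periplectic weight function} is
\begin{equation}\label{Psi}
\Psi(z_1,\dots,z_n)=\sum\sgn(b)\prod_{j<k}F(b_j,b_k)\ \psi(b_1)\ot\dots\ot\psi(b_n)\ \in V^{\ot n}[m].
\end{equation}
The sum is over all partitions of $X_0\sqcup\dots\sqcup X_N$ into blocks $b_1,\dots,b_n$ with $z_j\in b_j$. The sign is that of the permutation in which $s_1,\dots,s_{m_N}$ appear when the blocks are read from left to right. The dependence on the roots is suppressed in the notation.

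There is another way to write this sum. For an injection $\nu\colon\{1,\dots,m_N\}\to\{1,\dots,n\}$, let $M_\nu$ be obtained from $W(z_1)\ot\dots\ot W(z_n)$ by inserting $W^*(s_k^*)\ot W^*(s_k)$ right after $W(z_{\nu(k)})$ for every $k$. Let $\pi_\nu\colon M_\nu\to V^{\ot n}$ be the ordinary tensor product, without signs, of the maps $\pi_{z_{\nu(k)},s_k}$ and the embeddings $W\subset V$ at the remaining sites. Since $F$ is multiplicative in both arguments, formula \eqref{B} gives
\begin{equation}\label{Psi2}
\Psi=\sum_\nu\sgn(\nu)\,\pi_\nu\B_{M_\nu}(t),
\end{equation}
where $\sgn(\nu)$ is the parity of the number of inversions of $\nu$.

\begin{Example}
Let $N=2$. Then $\psi(\{z\})=e_1$, $\psi(\{z,t\})=e_2/(t-z)$,
\begin{gather*}
\psi(\{z,t,s,s^*\})=-\frac{2t+1}{(t-z)(t-s)(t-s^*)}\,f_2,\\
\psi(\{z,t_1,t_2,s,s^*\})=\frac{(t_1+t_2+1-2z)(2t_1t_2+t_1+t_2-1+2ss^*)}{\prod_{i=1}^2(t_i-z)(t_i-s)(t_i-s^*)}\,f_1 .
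\end{gather*}
\end{Example}

\begin{rem}
Formulae \eqref{rho} and \eqref{pi} give $\pi_{z,s^*}(1\ot\rho)=\pi_{z,s}$. So by \eqref{rhoB}, $\Psi$ is invariant under $s_k\mapsto s_k^*$. It is symmetric in the variables $t$ of each level and skew-symmetric in the variables $s$. Thus, up to sign, $\Psi$ depends on the roots only through $X_1,\dots,X_N$.
\end{rem}

\section{Eigenvectors and spectrum of the transfer matrix}\label{s:res}

\begin{thm}\label{T:ex}
For $j=1,\dots,n-1$, one has the identity of rational functions
\[
\Rc^{(j,j+1)}(z_j,z_{j+1})\,\Psi(\dots,z_j,z_{j+1},\dots)=\Psi(\dots,z_{j+1},z_j,\dots).
\]
\end{thm}

For polynomials $y_0,\dots,y_N$ set
\begin{align*}
G_a(u)&=\kappa_a\,y_{a-1}(u+1)\,y_a(u-1)\,y_{a+1}(u)+\kappa_{a+1}\,y_{a-1}(u)\,y_a(u+1)\,y_{a+1}(u-1),\qquad 1\leqslant a<N,\\
G_N(u)&=\kappa_N^2\,y_{N-1}(u+1)\,y_{N-1}(u^*+1)-y_{N-1}(u)\,y_{N-1}(u^*),
\end{align*}
and
\begin{equation}\label{La}
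\Lambda(u)=\sum_{a=1}^N\biggl(\kappa_a\frac{y_{a-1}(u+1)\,y_a(u-1)}{y_{a-1}(u)\,y_a(u)}
-\kappa_a^{-1}\frac{y_{a-1}(-u-a)\,y_a(1-u-a)}{y_{a-1}(1-u-a)\,y_a(-u-a)}\biggr).
\end{equation}
Unless stated otherwise, $y_a(u)=\prod_{x\in X_a}(u-x)$. The \emph{Bethe ansatz equations} are
\begin{equation}\label{BAE}
G_a(t^a_i)=0,\qquad G_N(s_k)=0,
\end{equation}
one for each root. Note that $G_N(u^*)=G_N(u)$ and $y_N(u^*)=y_N(u)$. Solutions with the same $X_1,\dots,X_N$ are identified. A solution is \emph{admissible} if
\begin{itemize}
\item[a)] for $1\leqslant a\leqslant N$ the members of $X_a$ are distinct, and for $1\leqslant a<N$ no two of them differ by $1$;
\item[b)] $x-x'\ne0,-1$ whenever $x\in X_{a+1}$, $x'\in X_a$, $0\leqslant a<N$;
\item[c)] $X_0$ and $X_N$ have no common values.
\end{itemize}
The inhomogeneities are allowed to coincide. The function $\Psi$ is regular at an admissible solution, and its value there is called the \emph{Bethe vector}.

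\begin{thm}\label{T:eig}
Let $z$ and $\kappa$ be arbitrary. For any admissible solution of equations \eqref{BAE},
\[
T(u)\Psi=\Lambda(u)\Psi .
\]
\end{thm}

\begin{thm}\label{T:gen}
Fix $m$. For $(z,\kappa)$ in a nonempty Zariski open set, equations \eqref{BAE} have exactly $\dim V^{\ot n}[m]$ admissible solutions. Their Bethe vectors form a basis of $V^{\ot n}[m]$, and the eigenvalues \eqref{La} are pairwise distinct.
\end{thm}

Call $\kappa$ \emph{nonresonant} for $m$ if $q_1^{k_1}\cdots q_N^{k_N}\ne1$ for all nonzero $(k_1,\dots,k_N)$ with $0\leqslant k_a\leqslant m_a$.

\begin{thm}\label{T:all}
Let $z$ and $\kappa$ be arbitrary, and $y_0(u)=\prod_j(u-z_j)$.
\begin{itemize}
\item[\rm i)] Every eigenvalue of $T(u)$ on $V^{\ot n}[m]$ has the form \eqref{La} for some nonzero polynomials $y_1,\dots,y_N$ such that $y_a$ divides $G_a$ for all $a\geqslant1$, $y_N(u^*)=y_N(u)$, $\deg y_a\leqslant m_a$ for $1\leqslant a<N$, and $\deg y_N\leqslant2m_N$.
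\item[\rm ii)] Let $\kappa$ be nonresonant for $m$. Then the polynomials can be chosen with equalities for the degrees. Conversely, for every admissible solution of equations \eqref{BAE}, the function \eqref{La} is an eigenvalue of $T(u)$ on $V^{\ot n}[m]$.
\end{itemize}
\end{thm}

Let $n\geqslant2$, $c\ne0$, and $h=P+cQ-1$. The Hamiltonian of the twisted periodic chain is
\[
H=h^{(12)}+\dots+h^{(n-1,n)}+U^{-1}h^{(12)}U .
\]
For $g=1$ the last term is $h^{(n1)}$, and $H$ commutes with $\p(N)$.

\begin{cor}\label{C:H}
Let $z_1=\dots=z_n=\zeta$, where $\zeta=-1/(2c)$. Every eigenvalue of $H$ equals the logarithmic derivative at $u=\zeta$ of $\bigl(\frac{u-\zeta}{u-\zeta+1}\bigr)^n\Lambda(u)$ for a function $\Lambda(u)$ as in Theorem~\ref{T:all}. For an admissible solution,
\[
H\Psi=\sum_{i=1}^{m_1}\frac1{(t^1_i-\zeta)(t^1_i-\zeta+1)}\ \Psi .
\]
\end{cor}

\begin{rem}
Put $y_{2N-a}(u)=y_a(-u-a)$ for $0\leqslant a\leqslant N$. Then \eqref{La} becomes the familiar expression for an eigenvalue of a $\gl(N|N)$ chain, with the polynomials $y_1,\dots,y_{2N-1}$ attached to the nodes of the Dynkin diagram whose middle node is odd. This is the folding mentioned in the Introduction.
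\end{rem}

\begin{rem}
At special parameters, in particular for the homogeneous chain, we do not claim that the Bethe vectors are nonzero or form a basis. We also do not determine which non-admissible solutions of the divisibility conditions in Theorem~\ref{T:all} give eigenvalues.
\end{rem}

\section{Proof of Theorem \ref{T:eig}}\label{s:eig}

In this section and the next one we assume Theorem~\ref{T:ex}. Its proof, given in Section~\ref{s:ex}, is independent of them.

Fix an admissible solution. For $x,x'\in X_0\sqcup\dots\sqcup X_N$ set
\[
S(x,x')=\frac{F(\{x'\},\{x\})}{F(\{x\},\{x'\})},\qquad S(x)=\prod_{x'\ne x}S(x,x').
\]
Then $S(z_j)=y_1(z_j-1)/y_1(z_j)$, and $S(x)=y_{N-1}(x)/y_{N-1}(x+1)$ for $x\in X_N$. For $x\in X_a$, $1\leqslant a<N$,
\[
S(x)=-\frac{y_{a-1}(x)\,y_a(x+1)\,y_{a+1}(x-1)}{y_{a-1}(x+1)\,y_a(x-1)\,y_{a+1}(x)} .
\]
So equations \eqref{BAE} read $S(t^a_i)=q_a$ and $S(s_k)S(s_k^*)=q_N$. Since $S(x,x')S(x',x)=1$, for any subfamily $b$ with complement $b^c$ we get
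\begin{equation}\label{prod}
\frac{F(b^c,b)}{F(b,b^c)}=\prod_{x\in b}S(x).
\end{equation}

\begin{lem}\label{cyc}
$U\Psi(z_2,\dots,z_n,z_1)=\kappa_1S(z_1)\,\Psi(z_1,\dots,z_n)$.
\end{lem}

\begin{proof}
Compare the terms of \eqref{Psi} on the two sides that correspond to the same blocks. Let the block $b$ containing $z_1$ have $k_a$ roots of level $a$, a pair $s,s^*$ being counted once. The sign in $U$ equals $(-1)^{k_N(m_N-1)}$ and cancels the change of $\sgn(b)$. The operator $g$ multiplies $\psi(b)$ by $\kappa_1\prod_aq_a^{-k_a}$. By \eqref{prod}, the ratio of the products of the factors $F$ is $S(z_1)\prod_aq_a^{k_a}$. The total ratio is $\kappa_1S(z_1)$.
\end{proof}

Denote the two fractions in the $a$-th summand of \eqref{La} by $\Lambda_a(u)$ and $\Lambda_{-a}(u)$. By condition b), the two factors of each denominator are coprime. So each fraction is the sum of $1$ and two proper fractions, whose denominators are these factors.

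\begin{lem}\label{poles}
In the sum \eqref{La} all these proper fractions cancel, except for the two with the denominators $y_0(u)$ and $y_0(-u)$.
\end{lem}

\begin{proof}
The polynomials $y_1,\dots,y_N$ have simple zeros. Let $x\in X_a$, $1\leqslant a<N$. The residue of $\kappa_a\Lambda_a+\kappa_{a+1}\Lambda_{a+1}$ at $u=x$ and the residue of $\kappa_a^{-1}\Lambda_{-a}+\kappa_{a+1}^{-1}\Lambda_{-a-1}$ at $u=-x-a$ are multiples of $G_a(x)=0$. Finally,
\[
\kappa_N\Lambda_N(u)-\kappa_N^{-1}\Lambda_{-N}(u)=\frac{y_N(u-1)\,G_N(u)}{\kappa_N\,y_N(u)\,y_{N-1}(u)\,y_{N-1}(u^*+1)},
\]
and $y_N$ divides $G_N$.
\end{proof}

Call $z$ \emph{separated} if $z_j+z_k\ne0$ for all $j,k$, and $z_j-z_k\ne0,\pm1$ for $j\ne k$. For such $z$ put
\[
K=U\,\Rc^{(n-1,n)}(z_1,z_n)\cdots\Rc^{(12)}(z_1,z_2),\qquad
\gamma_\pm=\prod_{k=2}^n\frac{z_1-z_k\pm1}{z_1-z_k}.
\]

\begin{lem}\label{Tres}
For separated $z$, the residues of $T(u)$ at $u=z_1$ and $u=-z_1$ are $\gamma_+K$ and $-\gamma_-K^{-1}$.
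\end{lem}

\begin{proof}
Since $\str^{(0)}P^{(01)}=1$, the first residue is $g^{(1)}R^{(1n)}(z_1,z_n)\cdots R^{(12)}(z_1,z_2)=\gamma_+K$. Now apply $\iota$ in the factor $0$. Using \eqref{inv}, $\iota(g)=g^{-1}$ and $\str\circ\,\iota=-\str$, we obtain
\[
T(u)=-\str^{(0)}\bigl(R^{(10)}(z_1,-u)\cdots R^{(n0)}(z_n,-u)\,(g^{(0)})^{-1}\bigr).
\]
So the second residue is $-R^{(21)}(z_2,z_1)\cdots R^{(n1)}(z_n,z_1)(g^{(1)})^{-1}$. By \eqref{inv} it equals $-\gamma_-K^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eig}]
Let $z$ be separated. Both $T(u)$ and $\Lambda(u)$ tend to $\str g$ at infinity and have at most simple poles, located at $\pm z_j$; for $\Lambda(u)$ this is Lemma~\ref{poles}. By Theorem~\ref{T:ex} and Lemma~\ref{cyc}, $K\Psi=\lambda\Psi$ with $\lambda=\kappa_1S(z_1)$. By Lemma~\ref{poles}, the residues of $\Lambda(u)$ at $z_1$ and $-z_1$ are those of $\kappa_1\Lambda_1$ and $-\kappa_1^{-1}\Lambda_{-1}$. They equal $\gamma_+\lambda$ and $-\gamma_-\lambda^{-1}$. So $(T(u)-\Lambda(u))\Psi$ is regular at $\pm z_1$ by Lemma~\ref{Tres}. Any $z_j$ can be moved to the first place by the invertible operators $\Rc$, which intertwine both the transfer matrices and the weight functions. Hence $(T(u)-\Lambda(u))\Psi$ has no poles, and it vanishes.

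Now let $z$ be arbitrary. We approximate the chain by longer chains that have the same roots. Equations \eqref{BAE} involve $y_0$ only through its values at the points $t^1_i$ and $t^1_i+1$, and are homogeneous in $y_0$. So they remain valid if $y_0$ is replaced by
\[
Y(u)=y_0(u)+y_1(u)\,y_1(u-1)\,w(u),\qquad \deg w\leqslant n+1 .
\]
For generic $w$ the zeros of $Y$ are separated. Indeed, $Y$ does not vanish at the zeros of $y_1(u)y_1(u-1)$ by condition b). So for a fixed $x$, each of the conditions $Y(x)=Y'(x)=0$, $Y(x)=Y(x+1)=0$, and $Y(x)=Y(-x)=0$ with $x\ne0$, is impossible or has codimension two in the space of $w$. The condition $Y(0)=0$ is impossible or has codimension one.

Take a sequence of generic $w$ of degree $n+1$ tending to zero. Then $n$ zeros of $Y$ tend to $z_1,\dots,z_n$. The other zeros tend to infinity, and we put them at the end of the chain. The solution is eventually admissible for the long chain, so the theorem holds there.

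If $z_j\to\infty$, then $R(u,z_j)\to1$, the factors of $F$ involving $z_j$ tend to $1$, and $\psi(b_j)\to0$ unless $b_j=\{z_j\}$. Therefore the transfer matrix, the Bethe vector and the eigenvalue of the long chain tend to $T(u)\ot1$, $\Psi\ot e_1\ot\dots\ot e_1$ and $\Lambda(u)$. The theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{T:gen} and \ref{T:all}}\label{s:com}

Equations \eqref{BAE}, after division by $\kappa_{a+1}$ for $a<N$, depend on the twist only through $q=(q_1,\dots,q_N)$, and they make sense at $q=0$. We construct solutions for small $q$, show that their Bethe vectors are nonzero, and then show that there are no other admissible solutions.

\begin{lem}\label{esc}
Consider a sequence of admissible solutions, with varying $z$ and $\kappa$, such that $z$ converges and every root has a limit in $\C\cup\{\infty\}$. If $k_a$ roots of level $a$ tend to infinity, a pair $s,s^*$ being counted once, then $q_1^{k_1}\cdots q_N^{k_N}\to1$.
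\end{lem}

\begin{proof}
Apply \eqref{prod} to the family $b$ of all elements that tend to infinity. The left side tends to $1$, and the right side equals $q_1^{k_1}\cdots q_N^{k_N}$.
\end{proof}

Fix $z^0$ such that $z^0_j+z^0_k\notin\Z$ for all $j,k$, and $z^0_j-z^0_k\notin\Z$ for $j\ne k$. Let $v=v_1\ot\dots\ot v_n$ be a basis vector of $V^{\ot n}[m]$, each $v_j$ being some $e_i$ or $f_i$. Set $\ell_j=i-1$ if $v_j=e_i$, and $\ell_j=2N-i$ if $v_j=f_i$. Put $a(p)=\min(p,2N-p)$.

The roots can be labelled as $x_{j,p}$, $j=1,\dots,n$, $p=1,\dots,\ell_j$, so that $x_{j,p}$ has level $a(p)$. Here $x_{j,N}$ is one of the variables $s$. We call $x_{j,1},\dots,x_{j,\ell_j}$ the $j$-th \emph{chain}, and put $x_{j,0}=z_j$. The \emph{predecessor} of $x_{j,p}$ is $x_{j,p-1}$, except that the predecessor of $x_{j,N+1}$ is $x_{j,N}^*$. Introduce coordinates
\[
d_{j,p}=\begin{cases}x_{j,p}-(\text{its predecessor}),&p\leqslant N,\\ x_{j,p}-(\text{its predecessor})-1,&p>N.\end{cases}
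\]
Let $O_v$ be the point where $z=z^0$ and all $d_{j,p}$ vanish. At this point
\begin{equation}\label{base}
x_{j,p}=z^0_j\quad(p\leqslant N),\qquad x_{j,N}^*=-z^0_j-N,\qquad x_{j,2N-a}=-z^0_j-a\quad(a<N).
\end{equation}
A \emph{unit} will mean a holomorphic function that does not vanish near the point under consideration.

\begin{lem}\label{ift}
For $(z,q)$ near $(z^0,0)$, equations \eqref{BAE} have exactly one solution $X(v)$ near $O_v$. It is holomorphic in $(z,q)$, and $d_{j,p}$ equals $q_{a(p)}q_{a(p+1)}\cdots q_{a(\ell_j)}$ times a unit. The solution is admissible if all $q_a$ are nonzero.
\end{lem}

\begin{proof}
The equation for $x_{j,p}$ has two summands, one of which contains the factor $q_{a(p)}$. By \eqref{base} and the choice of $z^0$, the only linear factor of the other summand that vanishes at $O_v$ is $\pm d_{j,p}$. In the summand with $q_{a(p)}$, the only such factor is $\pm d_{j,p+1}$ if $p<\ell_j$, and there is none if $p=\ell_j$. So the equations take the form
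\[
d_{j,p}=q_{a(p)}\,d_{j,p+1}\cdot(\text{unit}),\qquad d_{j,\ell_j+1}:=1 .
\]
The first two claims follow from the implicit function theorem. The admissibility conditions that fail at $O_v$ are $d_{j,p}\ne0$ and $x_{j,N}\ne z_j$. They hold for small nonzero $q_a$, since $x_{j,N}-z_j=d_{j,1}+\dots+d_{j,N}$ is $d_{j,N}$ times a unit.
\end{proof}

\begin{lem}\label{nonz}
Let $z=z^0$ and $q_1=\dots=q_N=\epsilon$. For small $\epsilon\ne0$, the Bethe vector of $X(v)$ is nonzero.
\end{lem}

\begin{proof}
Expand the coefficient of $v$ in $\Psi$ by \eqref{Psi2}, \eqref{B} and \eqref{pi}. A term corresponds to an injection $\nu$, a distribution of the variables $t$ among the factors of $M_\nu$, and a choice of a summand in each map \eqref{pi}. Say that $x$ is \emph{to the right} of $x'$ if the factor of $M_\nu$ containing $x$ is strictly to the right of the factor containing $x'$.

Each term is a product of linear functions and their inverses. Up to sign, the only factors with a zero or a pole at $O_v$ are the following, each occurring at most once:
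\begin{itemize}
\item $1/d_{j,p}$, $p\leqslant N$, which occurs if and only if $x_{j,p}$ is not to the right of its predecessor;
\item $d_{j,p}$, $p>N$, which occurs if and only if $x_{j,p}$ is to the right of its predecessor;
\item $1/(x_{j,N}-z_j)$, which occurs if and only if $x_{j,N}$ is placed at the site $j$.
\end{itemize}
In the last case $x_{j,N}$ is to the right of $z_j$, so at least one of $1/d_{j,1},\dots,1/d_{j,N}$ is absent.

Multiply all terms by $\prod_j\prod_{p\leqslant\min(\ell_j,N)}d_{j,p}$ and let $\epsilon\to0$. The ratio $d_{j,p}/(x_{j,N}-z_j)$ tends to $0$ for $p<N$ and to $1$ for $p=N$. So every term has a finite limit. The limit can be nonzero only if both of the following conditions hold:
\begin{itemize}
\item no root $x_{j,p}$ with $p\ne N$ is to the right of its predecessor;
\item each $x_{j,N}$ is placed at the site $j$ or is not to the right of its predecessor.
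\end{itemize}
In such a term every root of the $j$-th chain lies at a site with number at most $j$. The weight of $v_j$ forces the site $j$ to carry exactly $\ell_j$ roots. By descending induction on $j$, the site $j$ carries precisely the $j$-th chain.

The roots $x_{j,p}$ with $p<N$ must then lie in the factor $W(z_j)$. If $v_j=f_i$, this factor can take no more roots, so the roots with $p>N$ lie in $W^*(x_{j,N}^*)$. Thus one distribution survives. At a site with $v_j=f_i$ it produces the vector
\[
\pi_{z_j,s}(e_N\ot e_i^*\ot e_N^*)=\frac1{s-z_j}\Bigl(1+\delta_{iN}\,\frac{s-z_j+1}{s^*-z_j}\Bigr)f_i,\qquad s=x_{j,N}.
\]
The bracket tends to $1-\delta_{iN}/(2z^0_j+N)\ne0$. By the list above, the remaining factors, multiplied by the product of the $d_{j,p}$ and by the factors $1/(s-z_j)$, have a nonzero limit. So the coefficient of $v$ is nonzero for small $\epsilon$.
\end{proof}

A \emph{quasi-exponential} is an expression $\lambda^uw(u)$ with a polynomial $w$. Set
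\[
\Wr(\phi_1,\dots,\phi_k)=\det\bigl(\phi_i(u+l-1)\bigr)_{i,l=1}^k .
\]
We write $\doteq$ for equality up to a factor $C\lambda^u$ with $C\ne0$. The next lemma is a version of a known construction, cf.~\cite{MV,MTV}. We include the proof to fix the conventions.

\begin{lem}\label{qe}
Let $\kappa_1,\dots,\kappa_N$ be distinct, and take an admissible solution. For each $r=1,\dots,N$ there are nonzero polynomials $w_1,\dots,w_r$, whose degrees depend only on $r$, $n$ and $m$, such that $w_r=y_{r-1}$ and the functions $\phi_a=\kappa_a^uw_a(u)$ satisfy
\begin{gather}
\Wr(\phi_a,\phi_r)(x)=0,\qquad x\in X_r,\quad a<r,\label{ram}\\
\Wr(\phi_{r-k+1},\dots,\phi_r)\doteq y_{r-k}(u+k-1)\prod_{l=0}^{k-2}y_r(u+l),\qquad k=1,\dots,r.\label{wr}
\end{gather}
\end{lem}

\begin{proof}
The case $r=1$ is trivial. Let $\tilde w_1,\dots,\tilde w_{r-1}$ be the polynomials constructed for $r-1$. For $a<r$ we look for a solution of
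\begin{equation}\label{QQ}
\kappa_r\,y_{r-1}(u+1)\,w_a(u)-\kappa_a\,y_{r-1}(u)\,w_a(u+1)=\tilde w_a(u+1)\,y_r(u).
\end{equation}
For $x\in X_{r-1}$, the substitutions $u=x$ and $u=x-1$ prescribe $w_a(x)$ in two ways. The two values agree because $G_{r-1}(x)=0$ and, by the induction assumption,
\[
\kappa_a\tilde w_a(x+1)\,y_{r-2}(x)=\kappa_{r-1}\tilde w_a(x)\,y_{r-2}(x+1).
\]
So some polynomial satisfies \eqref{QQ} modulo $y_{r-1}(u)y_{r-1}(u+1)$. Adding $y_{r-1}w$ to it changes the left side by $y_{r-1}(u)y_{r-1}(u+1)\bigl(\kappa_rw(u)-\kappa_aw(u+1)\bigr)$. As $\kappa_a\ne\kappa_r$, a suitable polynomial $w$ gives an exact solution, and the degree of the solution is determined by \eqref{QQ}.

Equation \eqref{QQ} implies \eqref{ram}. For $k\geqslant2$, formula \eqref{wr} follows from \eqref{QQ}, the induction assumption, and the identity
\[
\Wr\bigl(\Wr(\phi_{r-k+1},\phi_r),\dots,\Wr(\phi_{r-1},\phi_r)\bigr)=\pm\Wr(\phi_{r-k+1},\dots,\phi_r)\prod_{l=1}^{k-2}\phi_r(u+l).\qedhere
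\]
\end{proof}

\begin{lem}\label{lim}
Any sequence of admissible solutions with $(z,q)\to(z^0,0)$ has a subsequence that converges to one of the points $O_v$, up to numbering of the roots and the replacements $s_k\mapsto s_k^*$.
\end{lem}

\begin{proof}
By Lemma~\ref{esc} the roots are bounded. Take $\phi_1,\dots,\phi_N$ from Lemma~\ref{qe} with $r=N$, and set $\phi_{-a}(u)=\kappa_a^{-u}w_a(u^*+1)$. For $x\in X_N$ put $c_x=\kappa_Ny_{N-1}(x+1)/y_{N-1}(x)$. By \eqref{ram}, $\phi_a(x+1)=c_x\phi_a(x)$. The equation $G_N(x)=0$ says that $c_xc_{x^*}=1$, which gives $\phi_{-a}(x+1)=c_x\phi_{-a}(x)$ as well.

It follows that the Wronskian of any $k$ of the $2N$ functions $\phi_{\pm a}$ is divisible by $\prod_{l=0}^{k-2}y_N(u+l)$. To see this, take a polynomial $c(u)$ with $c(x)=c_x$ on $X_N$, and replace the entries $\phi(u+l+1)$ by $\phi(u+l+1)-c(u+l)\phi(u+l)$.

Rescale the $w_a$ and pass to a subsequence so that $y_a\to\bar y_a$ and $w_a\to\bar w_a\ne0$. In the list
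\[
\kappa_1,\ \dots,\ \kappa_N,\ \kappa_N^{-1},\ \dots,\ \kappa_1^{-1}
\]
the ratio of each entry to the next one tends to zero. So if the functions in a Wronskian are taken in this order, its rescaled polynomial part tends to the diagonal term of the determinant. Formula \eqref{wr} becomes
\begin{equation}\label{A}
\prod_{b=a}^N\bar w_b(u+b-a)\doteq\bar y_{a-1}(u+N-a)\prod_{l=0}^{N-a-1}\bar y_N(u+l),\qquad a=1,\dots,N.
\end{equation}
The Wronskians $\Wr(\phi_a,\phi_b)$ show that
\begin{equation}\label{two}
\bar y_N(u)\ \text{ divides }\ \bar w_a(u)\,\bar w_b(u+1),\qquad a<b.
\end{equation}
The Wronskian $\Wr(\phi_a,\phi_{-N},\dots,\phi_{-1})$ shows that $\prod_{l=0}^{N-1}\bar y_N(u+l)$ divides
\[
\bar w_a(u)\prod_{l=1}^N\bar w_{N+1-l}(u^*+1-l)\doteq\bar w_a(u)\,\bar y_0(u^*)\prod_{l=1}^{N-1}\bar y_N(u+l).
\]
Here we used \eqref{A} for $a=1$, with $u$ replaced by $u^*+1-N$, and the symmetry of $\bar y_N$. Hence
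\begin{equation}\label{div}
\bar y_N(u)\ \text{ divides }\ \bar w_a(u)\,\bar y_0(u^*),\qquad a=1,\dots,N.
\end{equation}

Fix a coset of $\Z$ in $\C$, and denote by $[w]$ the monic factor of a polynomial $w$ that collects its zeros in this coset.

Suppose that the coset contains no point $-z^0_j$. By \eqref{div}, $[\bar w_a]=[\bar y_N]\eta_a$ with polynomials $\eta_a$. Then \eqref{A} gives $[\bar y_{a-1}](u)=[\bar y_a](u)\,\eta_a(u+a-N)$. So each of $[\bar y_N],\dots,[\bar y_1]$ divides the next polynomial in the list $[\bar y_N],\dots,[\bar y_0]$. The last one is $1$ or $u-z^0_j$. Thus the only zeros in such cosets are simple zeros at the points $z^0_j$, and each $z^0_j$ occupies an initial segment of the levels.

Suppose now that the coset contains $-z^0_j$, so that $[\bar y_0]=1$. By the previous case and the symmetry of $\bar y_N$, we have $[\bar y_N]=1$ if $\bar y_N(z^0_j)\ne0$, and $[\bar y_N]=u-x$ with $x=-z^0_j-N$ otherwise. If $[\bar y_N]=1$, then all $[\bar y_a]$ equal $1$ by \eqref{A}.

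Let $[\bar y_N]=u-x$. By \eqref{A} for $a=1$, the polynomials $[\bar w_b]$ have $N-1$ zeros in total. Let $i$ be the least index with $\bar w_i(x)\ne0$. By \eqref{two}, $\bar w_b(x+1)=0$ for all $b>i$. So $[\bar w_b]$ equals $u-x$ for $b<i$, equals $1$ for $b=i$, and equals $u-x-1$ for $b>i$. Then \eqref{A} gives $[\bar y_a]=u+z^0_j+a$ for $a\geqslant i$, and $[\bar y_a]=1$ for $a<i$.

Altogether the zeros of $\bar y_1,\dots,\bar y_N$ are given by \eqref{base} for some $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}]
By Lemmas~\ref{ift} and~\ref{lim}, for $(z,q)$ near $(z^0,0)$ with all $q_a\ne0$, the admissible solutions are exactly the $X(v)$, where $v$ runs over the basis vectors of $V^{\ot n}[m]$.

Take $z=z^0$ and $q_1=\dots=q_N=\epsilon$. The residue of $\Lambda(u)$ at $z_j$ is $\kappa_1y_1(z_j-1)/y_1(z_j)$ times a nonzero constant that does not depend on the solution. By Lemma~\ref{ift}, for $X(v)$ the ratio $y_1(z_j-1)/y_1(z_j)$ has exact order $\epsilon^{-\ell_j}$. The numbers $\ell_1,\dots,\ell_n$ determine $v$, so for small $\epsilon\ne0$ the functions $\Lambda(u)$ are pairwise distinct. By Theorem~\ref{T:eig} and Lemma~\ref{nonz}, the Bethe vectors are nonzero eigenvectors with distinct eigenvalues. Hence they form a basis.

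These properties persist under small changes of $(z,\kappa)$. So the set of parameters for which the assertion of the theorem holds contains a nonempty open set in the usual topology. This set is constructible, and therefore it contains a nonempty Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Approximate $(z,\kappa)$ by parameters for which Theorem~\ref{T:gen} holds. For them the characteristic polynomial of $T(u)$ on $V^{\ot n}[m]$ is the product of the factors $\lambda-\Lambda(u)$ over all admissible solutions. Pass to a subsequence along which every root of every solution converges in $\C\cup\{\infty\}$. For each $x$ that tends to infinity, replace the factor $u-x$ of $y_a$ by $1-u/x$. This changes neither $\Lambda(u)$ nor the divisibility of $G_a$ by $y_a$.

The polynomials $y_a$ now have nonzero limits. The divisibility, the symmetry of $y_N$ and the bounds for the degrees pass to the limit. The factorization of the characteristic polynomial passes to the limit for all but finitely many $u$, and hence holds over $\C(u)$. This proves i).

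Let $\kappa$ be nonresonant. By Lemma~\ref{esc} no root tends to infinity, so the degrees do not drop. The same lemma shows that for the given $(z,\kappa)$ the admissible solutions form a bounded set. This set is constructible, so it is finite. An admissible solution is thus an isolated zero of a system with as many equations as unknowns, and it is a limit of admissible solutions for generic parameters. By Theorem~\ref{T:gen}, $\det(\Lambda(u)-T(u))=0$ on $V^{\ot n}[m]$ for those solutions. The same holds in the limit, so $\Lambda(u)$ is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:H}]
Let $\hat T(u)=\bigl(\frac{u-\zeta}{u-\zeta+1}\bigr)^nT(u)$. This is the transfer matrix built from $P\Rc(u,\zeta)$ instead of $R(u,\zeta)$. By \eqref{Rc}, $\Rc(u,\zeta)=1+(u-\zeta)h+O((u-\zeta)^2)$. Moving the flips out of the supertrace gives $\hat T(\zeta)=U$ and $\hat T'(\zeta)=UH$. So the first claim follows from Theorem~\ref{T:all}. For an admissible solution, Lemma~\ref{poles} gives
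\[
\Bigl(\frac{u-\zeta}{u-\zeta+1}\Bigr)^n\Lambda(u)=\kappa_1\frac{y_1(u-1)}{y_1(u)}+O\bigl((u-\zeta)^n\bigr),
\]
and the second claim follows from Theorem~\ref{T:eig}.
\end{proof}

\section{Proof of Theorem \ref{T:ex}}\label{s:ex}

We will express $\Psi$ through a product of $R$-matrices, for which the theorem follows from the Yang--Baxter equation. The key step is the coproduct formula of Proposition~\ref{cop}. In this section all parameters are independent variables, and all tensor products of maps are ordinary ones, without signs.

A \emph{word} is a sequence of distinct variables. For a word $A$, let $V_A$ be the tensor product of copies of $V$ labelled by its letters. Let $V_A^\pm$ be the corresponding product of copies of $V_\pm$, and $\pr_\pm\colon V_A\to V_A^\pm$ the projection. For a rearrangement $A'$ of $A$, the operators \eqref{Rc} define a map $\Rc_{A\to A'}\colon V_A\to V_{A'}$ that does not depend on the decomposition into adjacent transpositions. It preserves the number of factors $V_-$.

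Identify $V_+$ with $W$, and $V_-$ with $W^*$ by $f_i=e_i^*$. To a variable $x$ we attach three \emph{marked letters} $x^+$, $x^-$, $\bar x$, which carry the modules $W(x)$, $W^*(x^*)$, $W^*(x)$, respectively. For marked letters $\alpha,\beta$, let $r(\alpha,\beta)=\theta(\alpha,\beta)\rho$ be the map from the product in the order $\alpha\beta$ to the product in the order $\beta\alpha$, where
\begin{equation}\label{theta}
\begin{gathered}
\theta(u^+,v^+)=\theta(\bar u,\bar v)=1,\qquad
\theta(u^-,v^+)=\theta(v^+,\bar u)=\frac{u-v}{u-v+1},\\
\theta(u^-,v^-)=\frac{v-u+1}{u-v+1},\qquad
\theta(v^-,\bar u)=\frac{(v-u+1)(u+v+N-1)}{(v-u)(u+v+N)},
\end{gathered}
\end{equation}
for distinct variables $u,v$. We also set $\theta(x^-,\bar x)=1$ and $\theta(\beta,\alpha)=\theta(\alpha,\beta)^{-1}$. The letters $x^+$ and $\bar x$ will never be transposed.

Being scalar multiples of $\rho$, the maps $r(\alpha,\beta)$ obey the inversion and braid relations. So every rearrangement of a marked word gives a well-defined map. We denote it by $r$, with the source and the target as a subscript when necessary.

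Let $A^\pm$ be the word $A$ with all letters marked by $\pm$; its space is $V_A^\pm$. Let $\bar A$ be the reversed word with all letters barred. Denote by $\ev_A$ the natural pairing on the space of $A^+\bar A$, which contracts $x^+$ with $\bar x$ for every letter $x$.

\begin{lem}\label{levi}
Let $A,B$ be words without common letters, $A'$ a rearrangement of $A$, and $C$ a word in letters $x^\pm$ with $x$ not in $A$.
\begin{itemize}
\item[\rm i)] The restriction of $\Rc_{A\to A'}$ to $V_A^\pm$ equals $r$.
\item[\rm ii)] The restriction of $(\pr_+\ot\pr_-)\Rc_{AB\to BA}$ to $V_A^-\ot V_B^+$ equals $r_{A^-B^+\to B^+A^-}$.
\item[\rm iii)] $\ev_{A'}(r_{A^+\to A'^+}\ot r_{\bar A\to\bar A'})=\ev_A$.
\item[\rm iv)] $(1\ot\ev_A)(r_{A^+C\to CA^+}\ot1)=(\ev_A\ot1)(1\ot r_{C\bar A\to\bar AC})$.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to check each claim for one transposition. For ii) this is because a factor $V_-$ moves by at most one place at each step, so all $|A||B|$ steps must take $V_-\ot V_+$ to $V_+\ot V_-$.

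Claim i) is immediate from \eqref{Rc}, \eqref{rho} and \eqref{theta}. In ii), both sides send $f_b\ot e_a$, for $A=u$, $B=v$, to
\[
\frac{u-v}{u-v+1}\Bigl(e_a\ot f_b+\frac{\delta_{ab}}{u+v}\sum_ie_i\ot f_i\Bigr).
\]
Claim iii) holds since $r(\bar v,\bar u)$ is the transposed inverse of $r(u^+,v^+)$. In iv) let $A=u$. For $C=v^+$, both sides send $e_a\ot e_b\ot e_c^*$ to
\[
\frac{\delta_{bc}e_a+(u-v)\delta_{ac}e_b}{u-v+1}.
\]
For $C=v^-$, both sides send $e_a\ot f_b\ot e_c^*$ to
\[
\frac{v-u+1}{v-u}\Bigl(\delta_{ac}f_b-\frac{\delta_{ab}f_c}{u+v+N}\Bigr).\qedhere
\]
\end{proof}

For a splitting $A=I\sqcup J$ into two subwords, define
\[
\inc_J=\Rc_{JI\to A}\colon\ V_J^-\ot V_I^+\to V_A,\qquad
\pr_J=(\pr_+\ot\pr_-)\Rc_{A\to IJ}\colon\ V_A\to V_I^+\ot V_J^- .
\]

\begin{lem}\label{res}
The identity operator on $V_A$ equals $\sum_{A=I\sqcup J}\inc_J\,r_{I^+J^-\to J^-I^+}\,\pr_J$.
\end{lem}

\begin{proof}
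By Lemma~\ref{levi}, $\pr_J\inc_J=r_{J^-I^+\to I^+J^-}$, which is invertible. The dimensions of the spaces $V_J^-\ot V_I^+$ add up to $\dim V_A$. So it suffices to show that $\pr_J\inc_{J'}=0$ for a different splitting $A=I'\sqcup J'$. This is clear if $|J|\ne|J'|$.

Let $|J|=|J'|$, so that $J'\cap I$ is nonempty. Perform the rearrangement $J'I'\to IJ$ in three steps:
\[
J'I'\to(J'\cap I)(J'\cap J)(I'\cap I)(I'\cap J)\to(J'\cap I)(I'\cap I)(J'\cap J)(I'\cap J)\to IJ .
\]
The first step preserves the subspace $V_{J'}^-\ot V_{I'}^+$, and the third one commutes with $\pr_+\ot\pr_-$. The second step does not touch the first tensor factor. This factor lies in $V_-$ and is projected to $V_+$, so the composition vanishes.
\end{proof}

For words $A,Z$ without common letters, set
\[
\beta_{A,Z}=(1\ot\pr_+)\Rc_{AZ\to ZA}\colon\ V_A^-\ot V_Z^+\to V_Z\ot V_A^+,\qquad
\Phi_{A,Z}=(1\ot\ev_A)(\beta_{A,Z}\ot1).
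\]
Thus $\Phi_{A,Z}$ maps the space of the marked word $A^-Z^+\bar A$ to $V_Z$. By the braid relations for $\Rc$ and Lemma~\ref{levi}\,i), for any rearrangement $Z'$ of $Z$,
\begin{equation}\label{equiv}
\Rc_{Z\to Z'}\,\Phi_{A,Z}=\Phi_{A,Z'}\,r .
\end{equation}

\begin{prop}\label{cop}
If $Z$ is the concatenation $Z_1Z_2$, then
\[
\Phi_{A,Z}=\sum_{A=I\sqcup J}(\Phi_{I,Z_1}\ot\Phi_{J,Z_2})\ r_{A^-Z^+\bar A\,\to\,I^-Z_1^+\bar I\,J^-Z_2^+\bar J}\,.
\]
\end{prop}

\begin{proof}
Write $\Rc_{AZ\to ZA}=(1\ot\Rc_{AZ_2\to Z_2A})(\Rc_{AZ_1\to Z_1A}\ot1)$, and insert the identity of Lemma~\ref{res} on $V_A$ between the two factors.

To compute the right factor, use the route $AZ_1\to IJZ_1\to IZ_1J\to Z_1IJ$. The last step does not touch $J$, so $\pr_-$ can be applied to $V_J$ before it. After this projection $Z_1$ is still in $V_{Z_1}^+$, since the number of factors $V_-$ is preserved. By Lemma~\ref{levi}, on $V_A^-\ot V_{Z_1}^+$ we obtain
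\[
(1\ot\pr_J)\Rc_{AZ_1\to Z_1A}=(\beta_{I,Z_1}\ot1)\,r_{A^-Z_1^+\to I^-Z_1^+J^-}.
\]
For the left factor, the route $JIZ_2\to JZ_2I\to Z_2JI\to Z_2A$ gives, on $V_J^-\ot V_I^+\ot V_{Z_2}^+$,
\[
\begin{aligned}
&(1\ot\pr_+)\Rc_{AZ_2\to Z_2A}(\inc_J\ot1)\\
&\qquad=(1\ot r_{J^+I^+\to A^+})(\beta_{J,Z_2}\ot1)(1\ot r_{I^+Z_2^+\to Z_2^+I^+}).
\end{aligned}
\]
Omit the identity factors from the notation and put $C=J^-Z_2^+$. Then
\[
\Phi_{A,Z}=\sum_{A=I\sqcup J}\ev_A\ r_{J^+I^+\to A^+}\ \beta_{J,Z_2}\ r_{I^+C\to CI^+}\ \beta_{I,Z_1}\ r_{A^-Z^+\to I^-Z_1^+C}.
\]
By Lemma~\ref{levi}\,iii), $\ev_Ar_{J^+I^+\to A^+}=\ev_J\ev_Ir_{\bar A\to\bar I\bar J}$. The pairing $\ev_I$ and the map $\beta_{J,Z_2}$ act in different factors. By Lemma~\ref{levi}\,iv), $\ev_Ir_{I^+C\to CI^+}=\ev_Ir_{C\bar I\to\bar IC}$. The maps $r_{\bar A\to\bar I\bar J}$ and $r_{C\bar I\to\bar IC}$ do not involve the factors in which $\beta_{I,Z_1}$ acts. So the summand equals
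\[
(\ev_J\beta_{J,Z_2})(\ev_I\beta_{I,Z_1})\ r_{C\bar I\to\bar IC}\ r_{\bar A\to\bar I\bar J}\ r_{A^-Z^+\to I^-Z_1^+C},
\]
which is the summand in the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
Consider first a word $Z=z$ of one letter. Then $\Phi_{A,z}=0$ for $|A|\geqslant2$, since the number of factors $V_-$ is preserved, and $\Phi_{\varnothing,z}$ is the embedding $V_+\subset V$. By \eqref{Rc},
\[
\Phi_{s,z}(f_b\ot e_a\ot e_c^*)=\frac1{s-z+1}\Bigl(\delta_{ac}f_b-\frac{s-z}{s+z}\,\delta_{ab}f_c\Bigr).
\]
We also have
\[
r(z^+,s^-)(e_a\ot f_b)=\frac{s-z+1}{s-z}\Bigl(f_b\ot e_a-\frac{\delta_{ab}}{s+z+N}\sum_if_i\ot e_i\Bigr).
\]
Composing the two maps gives
\begin{equation}\label{one}
\Phi_{s,z}\,\bigl(r(z^+,s^-)\ot1\bigr)=\pi_{z,s}.
\end{equation}

Now let $A=s_1\dots s_{m_N}$ and $Z=z_1\dots z_n$. Let $M_Z$ be the module of the marked word
\[
z_1^+\dots z_n^+\ s_1^-\bar s_1\dots s_{m_N}^-\bar s_{m_N},
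\]
and define $\widetilde\Phi_Z=\Phi_{A,Z}\,r\colon M_Z\to V_Z$, where $r$ rearranges this word into $A^-Z^+\bar A$. Repeated use of Proposition~\ref{cop} and formula \eqref{one} gives
\[
\widetilde\Phi_Z=\sum_\nu\pi_\nu\,r_{M_Z\to M_\nu},
\]
with $\nu$, $M_\nu$ and $\pi_\nu$ as in \eqref{Psi2}.

The rearrangement $M_Z\to M_\nu$ moves whole pairs $s^-\bar s$ through letters $z^+$ and through each other. By \eqref{theta}, for two of the variables $s,s'$,
\[
\theta(z^+,s^-)\,\theta(z^+,\bar s)=1,\qquad
\theta(s^-,s'^-)\,\theta(s^-,\bar s')\,\theta(\bar s,s'^-)\,\theta(\bar s,\bar s')=-1 .
\]
Hence $r_{M_Z\to M_\nu}=\sgn(\nu)\rho$. By \eqref{rhoB} and \eqref{Psi2},
\[
\Psi(z_1,\dots,z_n)=\widetilde\Phi_Z\,\B_{M_Z}(t).
\]
Let $Z'$ be obtained from $Z$ by exchanging $z_j$ and $z_{j+1}$. Since $\theta(z_j^+,z_{j+1}^+)=1$, formula \eqref{equiv} gives $\Rc_{Z\to Z'}\widetilde\Phi_Z=\widetilde\Phi_{Z'}\rho$. Applying both sides to $\B_{M_Z}(t)$ and using \eqref{rhoB} once more, we obtain the theorem.
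\end{proof}

\end{document}
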